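# Short Proofs for Leftist Grammars: Transitive Closure and Bounded Reachability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chambart and Schnoebelen [FoSSaCS 2010] showed that anchored leftist transformers are effectively closed under transitive closure. We prove this theorem with a single explicit grammar. Its correctness rests on one observation: symbols that only delete, and are only deleted by one another, behave like the states of a finite automaton. We also give a direct proof of their other main result, the NP-completeness of bounded reachability for acyclic leftist grammars.

## 1 Introduction

In a leftist grammar, a symbol may insert or delete its left neighbour and do nothing else. The model comes from the study of protection systems by Motwani *et al.* [5]. Jurdziński and Loryś found that it defines non-context-free languages [4]. Jurdziński then proved that its membership problem is PSPACE-hard [2], and later that it is not primitive recursive [3].

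The hard part of such constructions is to exclude unintended derivations. To do this once and for all, Chambart and Schnoebelen [1] viewed leftist grammars as word transformers and showed that *anchored* transformers can be iterated. The obstacle is that a round of the iteration may stop halfway and leave letters for a later round to misuse. Their proof, the only one we know of, handles this with greedy derivations, three invariants, eight blocking properties and a nested case analysis that rearranges derivations. Three more transformers then take care of input and output.

**Our Contribution.** We prove the transitive closure theorem without analysing interrupted rounds. Whatever a round leaves behind has to be deleted eventually. In our grammar, all later rounds together delete it as a single finite automaton would read it, and this automaton accepts only words left by completed rounds (Lemma 5.4). The only normal form we need is the leftmost derivation. The proof allows the anchors to insert and delete, as the definitions in [1] do.

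We also reprove the NP-completeness theorem of [1] in a few paragraphs, without transformers or normal forms. Neither proof relies on a result from [1].

Several ingredients are borrowed. Leftmost derivations come from [2,4], and Lemma 3.3 uses the exchange argument of [1]. Rewriting a word back and forth between alphabets is used in [1,2]. Our erasers and copying rules adapt the mirror symbols and the renamer of [1], and our reduction keeps their layout, with one level per variable. The new points are the automaton argument, a grammar designed for it, and the direct analysis of the reduction.

**Outline of the Paper.** Sections 2 and 3 contain definitions and elementary facts. Section 4 treats bounded reachability. Section 5, which is independent of Section 4, treats transitive closure.

## 2 Basic Definitions and Notations

**Words.** We write $x\sqsubseteq y$ when $x$ is a scattered subword of $y$, and $\sqsubseteq_C$ for this order on $C^*$. We write $x\preceq a_1\cdots a_m$ when $x\in a_1^*\cdots a_m^*$. Each of $x\sqsubseteq y\preceq z$ and $x\preceq y\sqsubseteq z$ implies $x\preceq z$.

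**Relations.** Composition is read from left to right: $x\,(R.R')\,z$ means that $x\,R\,y$ and $y\,R'\,z$ for some $y$. The reflexive-transitive closure of $R$ is $R^*$. Maps are regarded as relations.

## 3 Leftist Grammars

A *leftist grammar* $(\Sigma,P,g)$ has a finite alphabet $\Sigma$, an axiom $g\notin\Sigma$, and a set $P$ of rewrite rules over $\Sigma\cup\{g\}$. A rule is either $a\to ba$ ("$a$ inserts $b$") or $ba\to a$ ("$a$ deletes $b$"), with $b\ne g$. One rewrite step is written $\Rightarrow$. The grammar is *acyclic* if the graph with an edge from $a$ to $b$ for each such rule is acyclic.

A *letter* is an occurrence of a symbol, followed along a derivation. In both kinds of step, $a$ is the *active* letter. A letter is the *parent* of the letters it inserts, which defines children, ancestors and descendants. A letter or factor is *inert* in a derivation if it is never active there.

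### 3.1 Surviving Letters

No letter can act across another one. This gives:

**Fact 3.1.** *If $paq\Rightarrow^*p'aq'$, where the two displayed $a$'s are the same letter, then $pa\Rightarrow^*p'a$ and $q\Rightarrow^*q'$.*

**Lemma 3.2.** *If $x\Rightarrow^*yaaz$ and $a$ does not occur in $x$, then $x\Rightarrow^*yaz$.*

*Proof.* Let $pq\Rightarrow paq$ be the step that inserts the left one of the two $a$'s. By Fact 3.1, $pa\Rightarrow^*ya$ and $q\Rightarrow^*az$. Hence $x\Rightarrow^*pq\Rightarrow^*paz\Rightarrow^*yaz$. ∎

### 3.2 Leftmost Derivations

A derivation is *leftmost* if, for each step, the letters that stand left of the active letter before the step are inert from then on.

**Lemma 3.3.** *If $x\Rightarrow^*y$, then there is a leftmost derivation from $x$ to $y$.*

*Proof.* Among the shortest derivations, take one whose sequence of active positions is lexicographically least. Suppose it is not leftmost. Then there are steps $s<t$, with active letters $a$ and $b$, such that $b$ stands left of $a$ before step $s$. Choose $t-s$ minimal.

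We claim that $t=s+1$. Otherwise, if the active letter of step $s+1$ lies right of $b$, then $(s+1,t)$ is a closer such pair, and if it does not, then $(s,s+1)$ is one.

Write the word before step $s$ as $pbq$. Step $s$ does not delete $b$, so it rewrites $q$, while step $s+1$ rewrites $pb$. Exchanging the two steps gives a smaller sequence, a contradiction. ∎

**Lemma 3.4.** *In a leftmost derivation from $xg$, whenever a descendant of $g$ is active, the letters on its right are exactly its ancestors, from its parent to $g$.*

*Proof.* Nothing on the right of this letter has been active since it was inserted. So it is still followed by its parent, and then by what followed the parent at that insertion. Conclude by induction on the number of ancestors. ∎

## 4 Encoding SAT with Acyclic Leftist Grammars

Given a grammar, two words and a number $N$ in unary, *Bounded Reachability* asks for a derivation of at most $N$ steps from the first word to the second. *Exact Bounded Reachability* asks for one of exactly $N$ steps.

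**Theorem 4.1.** *Both problems are NP-complete, even for acyclic leftist grammars.*

For membership in NP, guess the derivation. For hardness, let $\Phi$ be a CNF formula with clauses $K_1,\dots,K_m$ and variables $x_1,\dots,x_n$, where $n\ge1$.

### 4.1 The Grammar $G_\Phi$

Besides $g$ and a padding symbol $p$, there are symbols with a *level* and an *index*. Level $0$ has a symbol $k_i$ of index $i$ for $1\le i\le m$. Level $j\in\{1,\dots,n\}$ has a symbol $r_j$ of index $m+1$, and symbols $[\ell,i]$ of index $i$ for $\ell\in\{x_j,\neg x_j\}$ and $1\le i\le m+1$. For such $j$, $\ell$ and $i$, the rules are:

- $r_j$ inserts $[\ell,m+1]$, and $[\ell,i]$ inserts $[\ell,i']$ for $i'<i$.
- $[\ell,i]$ deletes a symbol of level $j-1$ and index $i'$ if $i'=i$, or if $i'\le m$ and $\ell\in K_{i'}$.
- $g$ deletes the symbols of level $n$ and index $m+1$. It also inserts and deletes $p$.

The grammar is acyclic and computable in logarithmic space. Put $u=k_1\cdots k_mr_1\cdots r_n$ and $N=2n(m+1)+m+n$.

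### 4.2 Correctness of the Reduction

Theorem 4.1 follows from the next two lemmas.

**Lemma 4.2.** *If $\Phi$ is satisfiable, then $ug\Rightarrow^Ng$.*

*Proof.* Let $\ell_1,\dots,\ell_n$ be the true literals of a satisfying valuation. For $j=1,\dots,n$ in turn, let $r_j$ insert $[\ell_j,m+1]$, and remove the letters of level $j-1$ from right to left as follows. The leftmost letter of level $j$ deletes its left neighbour if it can. Otherwise it inserts $[\ell_j,i]$, where $i$ is the index of that neighbour, and the new letter does the deletion. This insertion is allowed because indices within a level are nondecreasing from left to right.

An index $i\le m$ reaches level $j$ only if $K_i$ contains none of $\ell_1,\dots,\ell_j$. So $g$ can delete all of level $n$. At most $n(m+1)$ letters were inserted, and inserting and deleting $p$ brings this number to exactly $n(m+1)$. The derivation then has $N$ steps. ∎

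**Lemma 4.3.** *If $ug\Rightarrow^*g$, then $\Phi$ is satisfiable.*

*Proof.* Give $p$ and $g$ level $n+1$. All words in the derivation are sorted by level, so a letter of level $j\le n$ can be deleted only when it is the rightmost of its level.

Let $f=[\ell_j,m+1]$ be the first child of $r_j$, choosing $\ell_j$ arbitrarily if there is no child. Later children of $r_j$ and their descendants lie right of $f$ and disappear before $f$ does, so they never touch level $j-1$. Thus every letter of level $j$ that deletes something carries the literal $\ell_j$.

Suppose that $K_i$ contains none of $\ell_1,\dots,\ell_n$. Then $k_i$ is deleted by a letter of level $1$ and index $i$, which is deleted by one of level $2$ and index $i$, and so on. But no rule deletes index $i$ at level $n$. Hence $\ell_1,\dots,\ell_n$ satisfy $\Phi$. ∎

## 5 Transitive Closure of Anchored Leftist Transformers

An *anchored leftist transformer*, or ALTr, $G:A\vdash C$ is a leftist grammar whose alphabet is partitioned into input symbols $A$, temporary symbols $B$ and output symbols $C$, with two distinct *anchors* $b_1,b_2\in B$. No rule inserts an input symbol or has an active input symbol. For $u\in A^*$ and $v\in C^*$, put
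$$u\,S_G\,v\quad\text{iff}\quad b_1ug\Rightarrow_G^*b_2vg .$$
Fix a bijection $h:C\to A$ and extend it to words.

**Theorem 5.1 (Transitive Closure).** *From any ALTr $G:A\vdash C$ one can compute, in logarithmic space, an ALTr $H:A\vdash C$ with*
$$S_H=S_G.(h.S_G)^*.\sqsubseteq_C .$$
*In particular, if $S_G=S_G.\sqsubseteq_C$, then $S_H=S_G.(h.S_G)^*$.*

The last assertion is the theorem of [1]. We begin with two closure properties.

**Lemma 5.2.** *(1) If $u\preceq u'$ and $u'\,S_G\,v$, then $u\,S_G\,v$. (2) If $u\,S_G\,v$ and $v\preceq v'$, then $u\,S_G\,v''$ for some $v''\sqsubseteq v'$.*

*Proof.* (1) Each letter of $u'$ is inert and gets deleted. Replace it by $k\ge0$ copies, and its deletion by $k$ deletions. (2) Merge equal adjacent letters of $v$ using Lemma 3.2. The result is a subword of $v'$. ∎

We may assume that **no rule of $G$ inserts $b_1$ or deletes $b_2$**. To arrange this, take fresh anchors $\hat b_1,\hat b_2$ that take part in the same rules as $b_1,b_2$, except that $\hat b_1$ cannot be inserted and $\hat b_2$ cannot be deleted. This preserves $S_G$. In one direction, put hats on the first letter of the initial word and on the first letter of the final word. In the other, remove all hats.

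### 5.1 The Grammar $H$

The grammar $H$ runs $G$ in rounds of alternating colours $0$ and $1$. A round copies the previous output, erasing it on the way, and then runs $G$ on the copy. Besides $g$, the symbols of $H$ are as follows.

- **Colour $j\in\{0,1\}$.** There is a copy $s^j$ of each symbol $s\ne b_1$ of $G$, including a copy $g^j$ of the axiom. There is also a dotted copy $\dot s^j$ of each $s\in B\cup C$, and a *token* $\tau^j$.
- **Colour $\mathrm{in}$.** These are the input symbols $A$ and the first anchor $\Box_1$. We regard $h(c)$ as the copy of $c$ in this colour, and $\Box_1$ as the copy of $b_2$.
- **Erasers.** For each of the three colours $i$ and each $c\in C\cup\{b_2\}$, there is an *$i$-eraser* $e_c^i$.
- **Exit symbols.** These are the output symbols $C$, a token $\tau$ and the second anchor $\Box_2$.

Erasers and exit symbols have no colour. Dots will mark the letter $b_1$ and its descendants, and the token $\tau^j$ will force a round to produce $b_2$.

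In the rules below, $j$ ranges over $\{0,1\}$ and $i$ over all three colours.

- **copy:** Each symbol of $A^j\cup\{g\}$ inserts each symbol of $A^j\cup\{\dot b_1^j\}$, and $\dot b_1^j$ inserts $\tau^j$. For $i\ne j$, the symbol $h(c)^j$ inserts $e_c^i$ for $c\in C$, and $\tau^j$ inserts $e_{b_2}^i$.
- **erase:** Each $e_c^i$ deletes the copies of $c$ in colour $i$, the symbol $g^i$ (if $i\neq\mathrm{in}$), and every $e_{c'}^i$ with $c'\in C$.
- **run:** The axiom $g$ inserts $g^j$. Both $b_2^j$ and $\dot b_2^j$ delete $\tau^j$. Every copy in colour $j$ of a rule of $G$ is a rule, subject to two restrictions. In an insertion, both symbols are dotted or neither is. A dotted symbol deletes only dotted symbols other than $\dot b_1^j$.
- **exit:** Each symbol of $C\cup\{g\}$ inserts each symbol of $C\cup\{\tau,\Box_2\}$. Each $c\in C$ inserts $e_c^j$, and $\tau$ inserts $e_{b_2}^j$. The anchor $\Box_2$ deletes $\tau$ and all erasers.

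Then $H:A\vdash C$ is an ALTr with anchors $\Box_1,\Box_2$. Its rules can be listed in logarithmic space by running through pairs of symbols.

The coloured copies of symbols in $C\cup\{b_2\}$ are called *readable*. Only erasers delete them. On words without letters from $C\cup\{\Box_2,g\}$, let $\varphi$ be the morphism that drops erasers, tokens, $g^0$ and $g^1$, and maps every other copy to its original.

A word $x$ *codes $w\in C^*$ in colour $i$* if $\varphi(x)\in b_2^+w$ and each letter of $x$ is an eraser, a $g^i$, or a readable letter of colour $i$. For example, $\Box_1u$ codes $h^{-1}(u)$ in colour $\mathrm{in}$.

Fix $u\in A^*$, and let $V$ be the image of $u$ under $S_G.(h.S_G)^*.\sqsubseteq_C$. We must show that $u\,S_H\,v$ iff $v\in V$. By Lemma 5.2, for words over $C$:

- **(V1)** If $w\in V$ and $w\preceq v$, then $v\in V$.
- **(V2)** If $w\in V\cup\{h^{-1}(u)\}$, $w\preceq w'$ and $h(w')\,S_G\,v$, then $v\in V$.

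### 5.2 The Intended Derivations

**Lemma 5.3.** *If $v\in V$, then $u\,S_H\,v$.*

*Proof.* Suppose that $x$ consists of some erasers, then a copy of $b_2w$ in colour $i$, then $g^i$ if $i\ne\mathrm{in}$. The word $\Box_1u$ has this form. Choose $j\in\{0,1\}$ with $j\ne i$.

Starting from $g$, insert the word $\tau^j\,\dot b_1^j\,h(w)^j$ from right to left, each letter inserting the next. As soon as a letter $h(c)^j$ or $\tau^j$ appears, let it insert its $i$-eraser. This eraser deletes the eraser used just before it (the first one deletes $g^i$, if present), and then one letter of the copy of $b_2w$. We reach
$$y\,\tau^j\,\dot b_1^j\,h(w)^j\,g,$$
where $y$ consists of erasers.

Now take any derivation $b_1h(w)g\Rightarrow_G^*b_2w'g$, and dot $b_1$ and its descendants. The dotted letters always form a prefix, which ends with $b_1$ as long as $b_1$ is present. Both restrictions in **run** are therefore met. So $g$ can insert $g^j$, and $H$ can replay this derivation in colour $j$. The resulting copy of $b_2$ then deletes $\tau^j$. We are back to the initial form, with $w'$ and $j$ in place of $w$ and $i$.

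After any positive number of such rounds, copy once more with the exit rules. This gives $y\tau wg$, where $w$ is the last output. The first letter of $wg$ inserts $\Box_2$, which deletes $y\tau$. Finally, the exit rules can enlarge $w$ to any superword in $C^*$. ∎

### 5.3 Correctness of the Construction

For the converse, fix a leftmost derivation $\Box_1ug\Rightarrow_H^*\Box_2vg$ with $v\in C^*$. Exit letters are inserted only by $g$ and by exit letters, so the first one to appear, say $s$, is a child of $g$.

Before $s$, the axiom inserts only letters $g^0,g^1$ and letters of $A^0\cup A^1\cup\{\dot b_1^0,\dot b_1^1\}$. Call the latter *loaded*. Cut this part of the derivation into *rounds*. In a round of colour $j$, the axiom inserts zero or more loaded letters and then $g^j$, and the round ends just before the next step of $g$. Thus it ends in a word $zg$, where $z$ ends with $g^j$, contains no exit letter, and is inert from then on. A priori, more loaded letters may be inserted between the last round and $s$.

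**Lemma 5.4 (Erasers form an automaton).** *If a round of colour $j$ ends in $zg$, then each letter of $z$ is an eraser, a $g^j$, or a readable letter of colour $j$. Moreover, $\varphi(z)\in b_2^*C^*$.*

*Proof.* The rest of the derivation deletes the inert word $z$ from right to left. Call the letter just right of what remains of $z$ the *front*. When the last letter $g^j$ of $z$ is deleted, the front is a $j$-eraser.

Erasers and $\Box_2$ insert nothing. So such a front stays the front until it is deleted, and then the letter that deletes it takes its place. By the rules, the successive fronts are therefore some erasers $e_c^j$ with $c\in C$, then possibly $e_{b_2}^j$, then possibly $\Box_2$. Apart from erasers and $g^j$, fronts of the first kind delete from $z$ only colour-$j$ copies of symbols of $C$, the second kind only colour-$j$ copies of $b_2$, and the third kind nothing. ∎

**Lemma 5.5 (Copying).** *Suppose the derivation reaches $xg$, where $x$ codes $w$ and is inert from then on. Suppose that the leftmost copy of $b_2$ in $x$ is later deleted, and that no letter of $A^0\cup A^1\cup C$ is deleted in the meantime. Then the word just after this deletion is*
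$$y\,\tau^j\,\dot b_1^j\,h(w')^j\,g\qquad\text{or}\qquad y\,\tau\,w'\,g,$$
*where $\varphi(y)=\varepsilon$, $w'\in C^*$ and $w\preceq w'$.*

*Proof.* The deleting letter is an eraser $e_{b_2}^i$. Let $y$ be the prefix ending with it. By Lemma 3.4 the remaining letters are its ancestors, and the insertion rules leave only the two displayed forms.

Each letter $c$ of $w$ was deleted earlier, by an eraser whose parent is $h(c)^0$, $h(c)^1$ or $c$. This parent is still present, so it stands for an occurrence of $c$ in $w'$. By Lemma 3.4, it was the leftmost letter of $A^0\cup A^1\cup C$ at the time of that deletion. So, as $w$ is deleted from right to left, these parents move weakly leftwards. Hence $w\preceq w'$. ∎

**Lemma 5.6.** *If a round of colour $j$ ends in $zg$, then $z$ codes a word of $V$ in colour $j$.*

*Proof.* By induction, the round starts from $xg$, where $x$ is inert and codes some $w$ in some colour $i$. Here $w=h^{-1}(u)$ if $i=\mathrm{in}$, and $w\in V$ otherwise.

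A loaded letter of colour $k$ can be deleted only by a letter $g^k$ or one of its descendants. Thus no loaded letter is deleted in this round before $g^j$ is inserted. Since none remains in $z$ (Lemma 5.4), all of them have colour $j$. Consequently, no $j$-eraser is inserted or active in this round.

If $i=j$, the last letter $g^j$ of $x$ therefore survives, and $x$ is a prefix of $z$. By Lemma 5.4, $z$ codes a word with prefix $w$. This word lies in $V$ by (V1).

Now let $i\ne j$. By Lemma 5.4, the round deletes all readable letters of $x$. The erasers that do so descend from loaded letters, so they act before $g^j$ is inserted. By Lemma 5.5, the round passes through
$$y\,\tau^j\,t\,\alpha\,g,\qquad\text{where } t=\dot b_1^j,\quad \alpha=h(w')^j,\quad \varphi(y)=\varepsilon,\quad w\preceq w'.$$
The token $\tau^j$ is not in $z$, so a copy of $b_2$ in colour $j$ deletes it. That copy survives the round, since only a $j$-eraser could delete it. By Lemma 5.4, $z$ thus codes some word $v'$ in colour $j$.

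It remains to extract a derivation of $G$. Just before $g^j$ is inserted, the word is $p\,t\,q\,g$, where $y\tau^jt\Rightarrow^*pt$ (Fact 3.1) and $\alpha\sqsubseteq q$. The rest of the round is a derivation $ptq\,g^j\Rightarrow^*z$ with $ptq$ inert. It deletes $t$, and hence all of $q$. Omitting the letters of $q$ outside $\alpha$, together with their deletions, gives
$$y\,\tau^j\,t\,\alpha\,g^j\ \Rightarrow^*\ p\,t\,\alpha\,g^j\ \Rightarrow^*\ z .$$
Each step here either applies a copy of a rule of $G$, or inserts or deletes a letter that $\varphi$ drops. Applying $\varphi$, with $g$ in the role of the final $g^j$, we get
$$b_1\,h(w')\,g\ \Rightarrow_G^*\ \varphi(z)\,g\ \in\ b_2^+\,v'\,g .$$
Lemma 3.2 yields $h(w')\,S_G\,v'$, and so $v'\in V$ by (V2). ∎

*Proof of Theorem 5.1.* In view of Lemma 5.3, it remains to show that $v\in V$. Let $xg$ be the word just before $s$ is inserted. Then $x$ is inert from that point on and is entirely deleted.

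The letter $s$ can be deleted only by $\Box_2$, which inserts nothing and is never deleted. So each letter of $x$ is deleted by a letter $\Box_2$ or by an eraser descending from $s$, which is a $0$-eraser or a $1$-eraser. None of these deletes a loaded letter or $\Box_1$. Hence no loaded letter was inserted outside the rounds, and there was at least one round. By Lemma 5.6, $x$ codes some $w\in V$.

The descendants of $s$ delete the readable letters of $x$ before $g$ is active again, so no loaded letter appears in the meantime. Letters of $C$ are never deleted. Lemma 5.5 therefore applies and gives a word $y\tau w'g$ with $w\preceq w'$. The letters of $w'$ survive, so $w'\sqsubseteq v$, and $v\in V$ by (V1). ∎

## 6 Conclusion

We have given self-contained proofs of the transitive closure theorem and the NP-completeness theorem of [1]. In the first, the deletion rules between erasers impose a regular constraint on the whole word at the end of every round, and this replaces the study of interrupted rounds. Other automata can be written into those rules in the same way, which may help to shorten the lower-bound proofs of [2,3].
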